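\documentclass[fontsize=10pt,DIV=13]{scrartcl}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\p{\partial}
\def\bz{{\bar z}}
\def\tl{{\tilde\lambda}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\CC{\mathbb{C}}
\def\fg{\mathfrak{g}}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1:}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\LARGE A Classification of Celestial Soft Algebras}

The collinear limits of positive helicity gravitons in Einstein gravity generate the wedge of $Lw_{1+\infty}$. Matter, higher derivative vertices and a cosmological constant all modify this algebra, and for generic couplings the modified bracket violates the Jacobi identity. Here we characterize every case in which it does not. For any massless spectrum and any $\Lambda$, the local, isometry covariant Lie brackets on the soft modes come from one kind of structure on the space of particle species, which interpolates between a Poisson algebra and an associative algebra. When gravity is present, the graviton is the unit of this algebra and a single scalar generates all vertices with more than two derivatives. We use this to list the simple bosonic algebras with gravity, and to solve the constraints explicitly for gravitons, gluons and scalars with any gauge group.

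\section*{Introduction}

A central result of celestial holography is that the tower of conformally soft gravitons closes on the loop algebra of the wedge of $w_{1+\infty}$~\cite{GHPS,Strominger}. Its derivation, reviewed in Pasterski's chapter~\cite{Pasterski}, uses the tree level splitting function of minimally coupled gravitons in flat space. A general bulk theory has more fields and more vertices, and we would like to know which algebras can then take the place of $Lw_{1+\infty}$.

Several deformations are known. Non-minimal couplings give a Lie algebra only if they obey quadratic constraints, which were worked out for particular spectra in~\cite{Mago,Ren} and related to supersymmetry in~\cite{Ball}. Chiral higher spin gravity~\cite{Metsaev,PS,Ponomarev} solves these constraints by means of a Moyal bracket~\cite{Monteiro,BHS,MS}. A cosmological constant gives the algebra $L_\Lambda w_{1+\infty}$~\cite{TZ,Bittleston}. The most systematic results are due to Serrani, who solved the constraint on products of couplings at fixed external helicities~\cite{SerraniOPE} and classified the one and two derivative chiral theories with singlet fields or prescribed color structures~\cite{SerraniClass}. The classification with higher derivative vertices was left open~\cite{SerraniThesis,SS}.

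In this paper we carry it out, with no restriction on helicities, multiplicities or color structures. The answer is easiest to state when there is a universally coupled graviton $e$. Regard the one derivative vertices as a bracket $\{a,b\}$ on the space of species, and the two derivative vertices as a product $ab$. Let $\sigma$ be the scalar that appears in the OPE of two gravitons. The Jacobi identity then holds if and only if $\{\cdot,\cdot\}$ is a Lie bracket that acts by derivations of the product and annihilates $\sigma$, the associator is
\be
(ab)c-a(bc)=\sigma\{b,\{a,c\}\},
\ee
and the soft modes obey
\be\label{main}
[fa,gb]=\cosh(\sqrt\sigma\,\Pi)(f,g)\,\{a,b\}+\frac{\sinh(\sqrt\sigma\,\Pi)}{\sqrt\sigma}(f,g)\,ab .
\ee
Here $f$ and $g$ label the modes and $\Pi$ is the Poisson bivector of twistor space, which carries all of the dependence on $\Lambda$.

We proceed in four steps. First we show that locality and covariance fix the bracket up to a sequence of products on the space of species. Next we solve the Jacobi identity for these products without assuming gravity (Theorem 1). We then add the graviton and arrive at~\eqref{main} (Theorem 2). Finally we extract explicit lists: the simple algebras (Theorem 3), and the bosonic theories of spin at most two (Theorem 4), including the least number of scalars that an $F^3$ vertex requires for each simple gauge group. We end by comparing with neighboring approaches and noting what lies outside our assumptions.

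\section*{Soft Algebras from Symmetry}

Before classifying soft algebras we need to say what one is. In this section we read off the bracket from flat space collinear limits, abstract from it a definition that makes sense for any $\Lambda$, and find the most general bracket that this definition allows.

\subsection*{Vertices as Products}

Let $V=\bigoplus_{h\in\frac12\mathbb{Z}}V_h$ be the complex vector space of massless species, graded by helicity. Species of half-integer helicity are Grassmann odd. We write all signs for bosons. The fermionic version of a multilinear identity follows on multiplying each odd label by an auxiliary anticommuting constant.

Parametrize null momenta by $\lambda=(1,z)$ and $\tl=\omega(\bz,1)$, so that $[12]=\omega_1\omega_2\bz_{12}$. Tree level factorization gives the holomorphic OPE~\cite{HPS,Ren}
\be\label{ope}
\cO_a(z_1,\tl_1)\,\cO_b(z_2,\tl_2)\sim\frac1{z_{12}}\sum_{n\ge0}\frac{[12]^n}{n!}\,\cO_{a\circ_nb}(z_2,\tl_1+\tl_2).
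\ee
The bilinear map
\be\label{degree}
\circ_n:V_h\times V_{h'}\to V_{h+h'-n-1}
\ee
collects the cubic vertices of total helicity $n+1$, which carry $n+1$ derivatives. We leave out the $\phi^3$ vertex, whose OPE has an additional pole in $\bz_{12}$. The two lowest products will be written
\be
\{a,b\}=a\circ_0b,\qquad ab=a\circ_1b .
\ee

The conformal primaries are $\int_0^\infty d\omega\,\omega^{\Delta-h_a-1}\cO_a$, so the wedge modes of the soft current at $\Delta=h_a-j$ are the Taylor coefficients of $\cO_a$ of order $j$ in $\tl$. Following~\cite{AMS} we label modes by functions $f\in\cF=\CC[z,z^{-1},\mu^0,\mu^1]$, by expanding both sides of
\be
z^re^{\tl\cdot\mu}\,a\ \longleftrightarrow\ \oint\frac{dz}{2\pi i}\,z^r\,\cO_a(z,\tl)
\ee
in $\tl$. The radial commutator that follows from~\eqref{ope} is then
\be\label{bracket}
[fa,gb]=\sum_{n\ge0}\frac1{n!}\,\Pi^n(f,g)\;a\circ_nb .
\ee
Here $\Pi=\epsilon^{ij}\p_i\otimes\p_j$ with $\p_i=\p/\p\mu^i$ and $\epsilon^{01}=1$, and $\Pi^n(f,g)$ means that we apply $\Pi^n$ to $f\otimes g$ and multiply the two factors.

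For Einstein gravity we take one species $e$ of helicity $+2$, normalized so that $ee=e$. The modes $w^p_m=\frac12(\mu^0)^{p-1+m}(\mu^1)^{p-1-m}e$ then obey
\be
[w^p_m,w^{p'}_{m'}]=\big(m(p'-1)-m'(p-1)\big)\,w^{p+p'-2}_{m+m'},
\ee
and including the powers of $z$ gives the loop algebra of~\cite{Strominger,Pasterski}.

\subsection*{Turning on a Cosmological Constant}

A mode of helicity $h$ is a function on twistor space of homogeneity $k=2h-2$, namely $\lambda_0^kf(\lambda_1/\lambda_0,\mu/\lambda_0)$. We write $\cF_k$ for $\cF$ with this interpretation. As shown in~\cite{Bittleston}, the algebra $L_\Lambda w_{1+\infty}$ is $\cF_2$ with the bracket defined by
\be\label{Pi}
\Pi=\epsilon^{ij}\p_i\otimes\p_j+\Lambda\,(\p_{\lambda_0}\otimes\p_{\lambda_1}-\p_{\lambda_1}\otimes\p_{\lambda_0}),
\ee
where a numerical factor has been absorbed in $\Lambda$. From now on $\Pi$ denotes~\eqref{Pi}.

The complexified isometry algebra is spanned by the two copies of $\mathfrak{sl}_2$ that act on $\lambda$ and $\mu$, and by the four vector fields $\Pi(\lambda_\alpha\mu^i,\cdot)$. All ten are linear and preserve $\Pi$. They form the Poincar\'e algebra if $\Lambda=0$ and $\mathfrak{sp}_4$ otherwise. On $\cF_k$ they include $\p_z$ and
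\be\label{gens}
\begin{aligned}
D&=2z\p_z+\mu\cdot\p-k,\\
P^i&=\epsilon^{ij}\p_j+\Lambda\mu^i\p_z,\\
K^i&=z\,\epsilon^{ij}\p_j+\Lambda\mu^i(z\p_z+\mu\cdot\p-k).
\end{aligned}
\ee

\stmt{Definition} A \textit{soft algebra} with spectrum $V$ is a bilinear bracket on the modes $fa\in\cF_{2h-2}\otimes V_h$, valued in formal sums over helicity, with three properties. It is \textit{local}: each helicity component of $[fa,gb]$ is a bidifferential operator in $f$ and $g$ of finite order, with coefficients in $\cF$. It is \textit{covariant}: the isometries act as derivations. It is antisymmetric and obeys the Jacobi identity in each helicity.

\medskip\noindent
Locality allows OPE poles of any finite order. We will now show that the first two properties force the form~\eqref{bracket}. In particular, each helicity component of a nested bracket is a finite sum, so the third property makes sense.

\subsection*{Covariant Brackets}

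Let $B:\cF_k\times\cF_l\to\cF_m$ be a covariant bidifferential operator. Since it commutes with $\p_z$, its coefficients are polynomials in $\mu$ alone. Its symbol at the origin,
\be
\hat B=B\big(e^{\zeta_1z+\xi_1\cdot\mu},e^{\zeta_2z+\xi_2\cdot\mu}\big)\big|_{z=\mu=0},
\ee
is a polynomial that determines $B$. Indeed, if $\hat B=0$ then $B(f,g)$ vanishes at the origin for all polynomials $f,g$. By covariance so do all of its derivatives along $\p_z$ and $P^i$. These vector fields span the tangent space, so $B=0$.

Invariance under the $\mathfrak{sl}_2$ acting on $\mu$ makes $\hat B$ a polynomial in $\zeta_1$, $\zeta_2$ and $x=\epsilon^{ij}\xi_{1i}\xi_{2j}$. Covariance under $D$ makes it homogeneous in these three variables, of degree $n=\frac12(k+l-m)$. So $B=0$ unless $n$ is a non-negative integer.

It remains to impose $K^i$, whose output always vanishes at the origin. On an exponential it acts as
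\be
\xi^i\p_\zeta+\Lambda(\zeta\p_\zeta+\xi\cdot\p_\xi-k)\frac{\p}{\p\xi_i},\qquad \xi^i=\epsilon^{ij}\xi_j ,
\ee
and the sum of these operators over the two arguments must annihilate $\hat B$. We have $\p x/\p\xi_{1i}=\xi_2^i$ and $\p x/\p\xi_{2i}=-\xi_1^i$. The coefficients of $\xi_1^i$ and $\xi_2^i$ therefore give
\be
\begin{aligned}
\p_{\zeta_1}\hat B&=\Lambda(\zeta_2\p_{\zeta_2}+x\p_x-l)\,\p_x\hat B,\\
\p_{\zeta_2}\hat B&=-\Lambda(\zeta_1\p_{\zeta_1}+x\p_x-k)\,\p_x\hat B .
\end{aligned}
\ee
The left hand sides lower the degree in $\zeta$ by one and the right hand sides preserve it. By induction on this degree, $\hat B$ is fixed by its value at $\zeta_1=\zeta_2=0$, which is a multiple of $x^n$.

Now $\Pi^n$ is covariant, and its symbol at $\zeta_1=\zeta_2=0$ is $x^n$, because the $\Lambda$ term of~\eqref{Pi} drops out when neither argument depends on $\lambda_1$. Hence $B$ is a multiple of $\Pi^n$. For $\Lambda\neq0$ this is the known uniqueness of the contact transvectants~\cite{Ovsienko}. We have included the argument to show that no weights are exceptional and that $\Lambda=0$ is covered.

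Every local covariant bracket thus has the form~\eqref{bracket}, for unique products~\eqref{degree}. Since $\Pi^n(g,f)=(-1)^n\Pi^n(f,g)$, it is antisymmetric exactly when
\be\label{sym}
a\circ_nb=(-1)^{n+1}\,b\circ_na ,
\ee
which we assume from here on.

\section*{Solving the Jacobi Identity}

We are left with infinitely many quadratic equations for infinitely many products. We first reduce them to three families of relations, and then show that these are the axioms of a known algebraic structure.

\subsection*{A Wave Equation for the Couplings}

Define the formal series
\be
F_{abc}(x,s)=\sum_{n,m\ge0}\frac{x^ns^m}{n!\,m!}\,(a\circ_nb)\circ_mc .
\ee
Let $\Pi_{ij}=-\Pi_{ji}$ act on factors $i$ and $j$ of $f_1\otimes f_2\otimes f_3$. These operators commute. By the product rule, $[[f_1a,f_2b],f_3c]$ is obtained by applying $F_{abc}(\Pi_{12},\Pi_{13}+\Pi_{23})$ and multiplying the factors. Writing $x,y,u$ for $\Pi_{12},\Pi_{23},\Pi_{31}$, the Jacobi identity follows if
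\be\label{J}
J\equiv F_{abc}(x,y-u)+F_{bca}(y,u-x)+F_{cab}(u,x-y)=0
\ee
as a formal series. This condition is also necessary. Each helicity component of the Jacobi identity is an identity of differential operators, so we may test it on $f_i=e^{\xi_i\cdot\mu}$. There the $\Lambda$ terms drop out and $x,y,u$ become the three contractions of the $\xi_i$, which are algebraically independent. In particular, the constraint does not depend on $\Lambda$.

The second term of~\eqref{J} is annihilated by $\p_x+\p_u$ and the third by $\p_x+\p_y$. Applying both leaves the wave equation $(\p_1^2-\p_2^2)F_{abc}=0$, where in this subsection $\p_1$ and $\p_2$ differentiate the two arguments of $F$. In components,
\be\label{A}
(a\circ_{n+2}b)\circ_mc=(a\circ_nb)\circ_{m+2}c .
\ee
Next apply $\p_x+\p_y$ alone:
\be
(\p_x+\p_y)J=(\p_1+\p_2)F_{abc}(x,y-u)+(\p_1-\p_2)F_{bca}(y,u-x).
\ee
Given the wave equation, both terms depend only on $x+y-u$, so the sum vanishes if and only if it does at $x=y=0$. Expanding in $u$ and using~\eqref{sym}, this is the condition
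\be\label{B}
(ab)\circ_mc+\{a,b\}\circ_{m+1}c=a\circ_m(bc)+a\circ_{m+1}\{b,c\}
\ee
for all $m\ge0$. Finally, at $x=y=u=0$ equation~\eqref{J} reads
\be\label{C}
\{\{a,b\},c\}+\{\{b,c\},a\}+\{\{c,a\},b\}=0 .
\ee

Conversely, if~\eqref{A} and~\eqref{B} hold for all triples, then $J$ is annihilated by $\p_x+\p_y$ and by its two cyclic images. So $J$ is constant, and~\eqref{C} sets it to zero. The Jacobi identity is therefore equivalent to~\eqref{A},~\eqref{B} and~\eqref{C}.

Relation~\eqref{A} says that a product of two couplings depends on the exchanged helicity only through its parity and a pair of factorials. This is the behavior found at fixed external helicities in~\cite{Metsaev,PS,SerraniClass,SerraniOPE}. Our task is to solve the relations for the couplings themselves, in all helicities at once.

\subsection*{Species as an Algebra}

The structure we need was introduced by Livernet and Loday to interpolate between Poisson and associative algebras; see~\cite{MR}. We use a graded version, in which their parameter becomes an operator.

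\stmt{Definition} A \textit{species algebra} is a helicity graded space $\cA$ with a Lie bracket $\{a,b\}$ and a commutative product $ab$, graded as $\circ_0$ and $\circ_1$ are in~\eqref{degree}, and a linear map $q$ that lowers helicity by two. Both operations are bilinear over $\CC[q]$, and
\begin{align}
\{a,bc\}&=\{a,b\}c+b\{a,c\},\label{leibniz}\\
(ab)c-a(bc)&=q\{b,\{a,c\}\}.\label{assoc}
\end{align}
Its higher products are defined by
\be\label{tower}
a\circ_{2k}b=q^k\{a,b\},\qquad a\circ_{2k+1}b=q^k(ab).
\ee

\medskip
Let us compare these axioms with our relations. Write $L(a;b,c)$ for the left side of~\eqref{leibniz} minus the right side. The $m=0$ case of~\eqref{B} is $L(a;b,c)+L(c;a,b)=0$. Together with its cyclic images this is equivalent to $L=0$. So the Leibniz rule~\eqref{leibniz} holds in every soft algebra.

Suppose now that the products have the form~\eqref{tower} and are $\CC[q]$ bilinear. Then~\eqref{A} is automatic. Given~\eqref{C}, the $m=1$ case of~\eqref{B} is exactly~\eqref{assoc}. The cases $m\ge2$ are powers of $q$ applied to the first two. For such products, then, the Jacobi identity is equivalent to the axioms of a species algebra.

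There are two elementary ways to pass from a species algebra to a further solution. We can restrict to a graded subspace $U$ that contains every product $a\circ_nb$, discarding species that are never produced in an OPE. We can also divide by a graded subspace $Z\subset U$ of \textit{inert} species, those whose products with everything vanish. These operations cannot be avoided. For example, a lone $R^3$ vertex with no Einstein coupling satisfies~\eqref{J} trivially and is not of the form~\eqref{tower}. We now show that nothing else is needed.

Let $V$ be any solution. Let $V'$ be the span of all products and $C$ a graded complement of $V'$. To each product we attach the sequence
\be
s_n(a,b)=(a\circ_nb,\ a\circ_{n+2}b,\ a\circ_{n+4}b,\ \dots),
\ee
and assign it the helicity $h_a+h_b-n-1$. Let $\hat V$ be the span of these sequences, and let $q$ act on it by deleting the first entry, so that $qs_n=s_{n+2}$. Set
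\be
\cA=C[q]\oplus\hat V .
\ee
Let $\rho:\cA\to V[q]$ be the inclusion on $C[q]$ and the projection to the first entry on $\hat V$. Extend $s_n$ to $V[q]$ by $s_n(q^ia,q^jb)=s_{n+2i+2j}(a,b)$, and define products on $\cA$ by
\be\label{lift}
X\circ_nY=s_n(\rho X,\rho Y).
\ee

These products obey~\eqref{sym} and~\eqref{tower} by construction. They are $\CC[q]$ linear in an argument from $C[q]$ by definition. They are $\CC[q]$ linear in an argument from $\hat V$ because~\eqref{A} gives $s_m(a\circ_{n+2}b,c)=s_{m+2}(a\circ_nb,c)$.

To check the remaining axioms it suffices to take $X_1,X_2,X_3$ with images $q^ia$, $q^jb$, $q^lc$ under $\rho$. By~\eqref{A}, entry number $k\ge0$ of $(X_1\circ_nX_2)\circ_mX_3$ is
\be
(a\circ_nb)\circ_{m+2r}c,\qquad r=i+j+l+k ,
\ee
and $r$ does not change when the arguments are permuted. Hence~\eqref{B} for $\cA$ follows from~\eqref{B} for $V$ with $m$ replaced by $m+2r$. Likewise,~\eqref{C} for $\cA$ requires the cyclic sum of $\{a,b\}\circ_{2r}c$ to vanish. For $r=0$ this is~\eqref{C}. For $r\ge1$, relation~\eqref{B} with $m=2r-1$ reads
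\be
(ab)\circ_mc-(bc)\circ_ma+\{a,b\}\circ_{2r}c+\{b,c\}\circ_{2r}a=0,
\ee
and its cyclic sum is what we need. So $\cA$ is a species algebra.

The subspace $U=C\oplus\hat V$ contains all products, and $\rho$ maps it onto $V$ preserving every $\circ_n$. By~\eqref{lift} the kernel is inert. We have proved the following.

\stmt{Theorem 1} \textit{For every $\Lambda$, the soft algebras are exactly the brackets~\eqref{bracket} with spectrum $V=U/Z$ and products induced by~\eqref{tower}, where $\cA$ is a species algebra, $U\subset\cA$ is a graded subspace containing all products, and $Z\subset U$ is a graded subspace of inert species.}

\section*{Coupling to Gravity}

So far no graviton has been assumed. We will now see that its presence removes the freedom in $U$ and $Z$, and turns the operator $q$ into a particle in the spectrum.

\subsection*{The Graviton as a Unit}

Suppose that $e\in V_2$ has the Einstein self coupling $ee=e$, and write $E_na=e\circ_na$. The Leibniz rule for $\{a,ee\}$, and~\eqref{B} at $m=1$ for the triple $(e,e,a)$, give
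\be\label{peirce}
E_0=2E_1E_0,\qquad E_1-E_1^2=E_2E_0 .
\ee
The equivalence principle is the statement $E_1=1$, and by the first relation it implies $E_0=0$. We call a soft algebra \textit{gravitational} if it has such a unit $e\neq0$.

When the helicities are bounded above this is no extra assumption, as one would expect from Weinberg's argument~\cite{Weinberg}. Multiplying the second relation in~\eqref{peirce} by $E_0$ on the right gives $E_0=4E_2E_0^2$. By iteration, $E_0=(4E_2)^kE_0^{k+1}$ for every $k$. Since $E_0$ raises helicity by one, it must vanish, and then $E_1^2=E_1$.

Whenever $E_0=0$, relations~\eqref{sym} and~\eqref{A} give
\be\label{Eon}
E_{2k}(a\circ_nb)=0,\qquad E_{2k+1}(a\circ_nb)=E_1(a\circ_{n+2k}b).
\ee
With these,~\eqref{B} for the triple $(e,a,b)$ becomes $(E_1a)\circ_mb=E_1(a\circ_mb)$. The image and the kernel of the projector $E_1$ are therefore subalgebras with no products between them. The graviton is the unit of the first, and the second decouples.

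\subsection*{Higher Derivatives from One Scalar}

Now let $V$ be gravitational and set $q=E_3$. By~\eqref{Eon} we have $q(a\circ_nb)=a\circ_{n+2}b$, which is~\eqref{tower}. By~\eqref{A},
\be
(qa)\circ_mb=(e\circ_3a)\circ_mb=(ea)\circ_{m+2}b=q(a\circ_mb).
\ee
So the products are $\CC[q]$ bilinear, and $V$ is itself a species algebra. Define the scalar
\be
\sigma=e\circ_3e\in V_0 ,
\ee
which is the field that couples to $R^2$. Bilinearity gives $qa=(qe)a=\sigma a$ and $\{\sigma,a\}=q\{e,a\}=0$.

In the other direction, suppose that $\{\sigma,\cdot\}=0$ and let $q$ be multiplication by $\sigma$. Then~\eqref{leibniz} and~\eqref{assoc}, with $\sigma$ as one of the arguments, show that both operations are $\CC[q]$ bilinear. This establishes our main result.

\stmt{Theorem 2} \textit{For every $\Lambda$, gravitational soft algebras with spectrum $V$ are in one to one correspondence with the following data, graded as in~\eqref{degree}: a Lie bracket, a commutative product with unit $e\in V_2$, and a scalar $\sigma\in V_0$, such that}
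\be\label{axioms}
\{\sigma,a\}=0,\qquad \{a,bc\}=\{a,b\}c+b\{a,c\},\qquad (ab)c-a(bc)=\sigma\{b,\{a,c\}\}.
\ee
\textit{The higher vertices are $a\circ_{2k}b=\sigma^k\{a,b\}$ and $a\circ_{2k+1}b=\sigma^k(ab)$, and the bracket of modes is~\eqref{main}.}

\medskip
Two consequences are immediate. The first is a rigidity statement. If $\sigma=0$, and in particular if there is no massless scalar, then no species has a vertex with more than two derivatives. In that case $V$ is a Poisson algebra and the modes of $e$ close on $L_\Lambda w_{1+\infty}$. Equivalently, a higher derivative vertex anywhere in the theory deforms the commutator of two gravitons.

The second is a bound on derivatives. Suppose that $|h|\le s$ with $s\ge2$, so that kinematics allows vertices with up to $3s$ derivatives. Since $\sigma^k$ has helicity $2-2k$, it vanishes for $k>\lfloor s/2\rfloor+1$. Hence no vertex has more than
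\be\label{bound}
2\lfloor s/2\rfloor+4
\ee
derivatives. The bound is attained by $V=\CC[\sigma]/(\sigma^{\lfloor s/2\rfloor+2})$ with zero bracket. Adjoining the dual module $V^*$ as an ideal of square zero gives an example that also contains the conjugate of every species.

\section*{Charting the Solutions}

Theorem 2 turns questions about celestial OPEs into questions of ordinary algebra. We now answer two of them. Throughout this section the soft algebra is gravitational, the species are bosons, and each $V_h$ is finite dimensional.

\subsection*{Simple Towers}

Call $V$ \textit{simple} if it has no graded ideal other than $0$ and $V$, where an ideal is a subspace $I$ with $I\circ_nV\subset I$ for all $n$. The kernel and image of $q$ are graded ideals, so in a simple algebra $q$ is either invertible or zero. It is convenient to use the degree $2-h$. The product is additive in this degree, the bracket lowers it by one, and $q$ raises it by two.

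Suppose first that $q$ is invertible. Adjoin a square root $t$ of $q$, of degree one, and on $\tilde V=V\oplus tV$ define
\be
a*b=ab+t\{a,b\}.
\ee
The parts of $(a*b)*c=a*(b*c)$ that are odd and even in $t$ are~\eqref{B} at $m=0$ and $m=1$, so $*$ is associative. The map $\dagger$ that sends $t\to-t$ reverses the order of products, and its fixed space is $V$. Since $t$ is central and invertible, $\tilde V=A[t,t^{-1}]$, where $A=V_2\oplus t^{-1}V_1$ is the part of degree zero. Thus
\be\label{CP}
V_h=t^{2-h}\,\{\alpha\in A:\ \alpha^\dagger=(-1)^h\alpha\},\qquad ab=\frac{a*b+b*a}2,\qquad\{a,b\}=\frac{a*b-b*a}{2t}.
\ee
Conversely, any unital associative algebra $A$ with an involution defines a solution by~\eqref{CP}, with $\sigma=t^2$. Sending $I$ to the degree zero part of $I\oplus tI$ matches the graded ideals of $V$ with the $\dagger$-stable ideals of $A$.

A finite dimensional complex algebra with involution and no nontrivial stable ideal is one of three kinds~\cite{KMRT}. It is the matrix algebra $M_N$ with transposition, $M_{2N}$ with the symplectic transpose, or $M_N\oplus M_N^{\rm op}$ with the exchange of the summands. The corresponding gauge algebras $V_1$ are $\mathfrak{so}_N$, $\mathfrak{sp}_{2N}$ and $\mathfrak{gl}_N$.

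Suppose next that $q=0$, so that $V$ is a Poisson algebra. We recall the standard fact that a minimal prime ideal $\mathfrak p$ is preserved by every derivation $\delta$. Indeed, the kernel of the homomorphism $e^{\varepsilon\delta}:V\to(V/\mathfrak p)[[\varepsilon]]$ is a prime ideal inside $\mathfrak p$, so it equals $\mathfrak p$. Applying this to the degree and to each $\{a,\cdot\}$ shows that $\mathfrak p$ is a graded ideal in our sense. By simplicity $\mathfrak p=0$, so $V$ has no zero divisors. The finite dimensional algebra $V_2$ is then $\CC e$.

If all nonzero degrees that occur have the same sign, the elements of nonzero degree span a proper ideal, so $V=\CC e$. Otherwise, for any homogeneous $a\ne0$ of nonzero degree we can choose $b\neq0$ whose degree has the opposite sign. Some product $a^ib^j$ with $i,j>0$ is then a nonzero multiple of $e$, so $a$ is invertible. It follows that the degrees form a subgroup $r\mathbb Z$ and that each occurs once. Hence $V=\CC[\chi,\chi^{-1}]$, and the bracket vanishes because $\{\chi,\chi\}=0$. These algebras are simple, since every nonzero homogeneous element is invertible.

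\stmt{Theorem 3} \textit{The simple gravitational soft algebras with a bosonic spectrum of finite multiplicities are the following.}
\begin{enumerate}
\item \textit{$V=\CC e$, which gives $L_\Lambda w_{1+\infty}$.}
\item \textit{$V=\CC[\chi,\chi^{-1}]$ with $\chi$ of helicity $2-r$ for an integer $r\ge1$, zero bracket and $\sigma=0$.}
\item \textit{The three matrix families~\eqref{CP}, with gauge algebras $\mathfrak{so}_N$, $\mathfrak{sp}_{2N}$ and $\mathfrak{gl}_N$ for $N\ge1$.}
\end{enumerate}

\noindent
The second entry consists of the higher spin extension of self dual gravity~\cite{Ponomarev} and truncations of it. The third is chiral higher spin gravity with its known Chan--Paton factors~\cite{Metsaev,STT}. The new statement is that the list is complete. In particular, the matrix structure is derived and does not have to be assumed.

\subsection*{Gravitons, Gluons and Scalars}

We now turn to ordinary effective field theories. Take $|h|\le2$ with a single graviton, and write
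\be
V_2=\CC e,\qquad V_1=\fg,\qquad V_0=S .
\ee
We impose \textit{crossing symmetry}: there is a nondegenerate symmetric form that pairs $V_h$ with $V_{-h}$, and the couplings $\langle a\circ_nb,c\rangle$ are cyclic. It is enough to require this for $n=0,1$, because multiplication by $\sigma$ is then self-adjoint.

The data are thus an antisymmetric form $\langle\{a,b\},c\rangle$ of total helicity one, a symmetric form $\langle ab,c\rangle$ of total helicity two, and $\sigma\in S$. Components that involve $e$ are fixed by $ea=a$ and $\{e,a\}=0$. The others have helicities $(1,1,-1)$, $(1,0,0)$ and $(1,1,0)$. They describe a bracket on $\fg$, a linear map $\fg\to\mathfrak{so}(S)$, and a product $\mathrm{Sym}^2\fg\to S$.

The condition $\{\sigma,\cdot\}=0$ says that $\sigma$ is a singlet. We pair each of the other axioms with a fourth species. The resulting identities hold automatically when one of the four species is $e$, so we may take all helicities to be at most one. Three cases remain.
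\begin{itemize}
\item The Jacobi identity~\eqref{C} has total helicity two. Its components $(1,1,1,-1)$ and $(1,1,0,0)$ say that $\fg$ is a Lie algebra and $S$ is a representation.
\item The Leibniz rule has total helicity three, so its components are permutations of $(1,1,1,0)$. When the first argument of~\eqref{leibniz} is a gluon, they say that $\mathrm{Sym}^2\fg\to S$ is equivariant. When it is the scalar, they say that the cyclic sum of $\{a,bc\}$ vanishes on $\fg$, which follows from equivariance.
\item The associator condition has total helicity four, so it involves four gluons.
\end{itemize}
To write the last condition, define
\be
\gamma=\langle\sigma,\sigma\rangle,\qquad\beta(a,b)=\langle\sigma,ab\rangle\quad(a,b\in\fg).
\ee
The form $\beta$ is invariant by the preceding conditions, and the associator condition becomes
\be\label{four}
\langle ab,cd\rangle-\langle cb,ad\rangle=-\beta(\{a,c\},\{b,d\}).
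\ee
Now define $T$ by
\be\label{gram}
\langle ab,cd\rangle=T(a,b,c,d)-\tfrac13\beta(\{a,c\},\{b,d\})-\tfrac13\beta(\{a,d\},\{b,c\}).
\ee
It is invariant, and symmetric under $a\leftrightarrow b$ and under $c\leftrightarrow d$. Invariance of $\beta$ and the Jacobi identity give
\be
\beta(\{a,b\},\{c,d\})+\beta(\{a,d\},\{b,c\})=\beta(\{a,c\},\{b,d\}).
\ee
With this,~\eqref{four} reduces to $T(a,b,c,d)=T(c,b,a,d)$. So it holds exactly when $T$ is totally symmetric.

Conversely, choose any number $\gamma$ and any invariant symmetric tensors $\beta$ and $T$ on $\fg$, of ranks two and four. The formulas above for $\langle\sigma,\sigma\rangle$, $\langle\sigma,ab\rangle$ and $\langle ab,cd\rangle$ define an invariant symmetric form $G$ on $W=\CC\oplus\mathrm{Sym}^2\fg$, where the first summand stands for $\sigma$. We have shown the following.

\stmt{Theorem 4} \textit{The crossing symmetric, bosonic, gravitational soft algebras with $|h|\le2$ and one graviton are given by a Lie algebra $\fg$, invariants $(\gamma,\beta,T)$ as above, an orthogonal representation $S$, and an equivariant map $W\to S$ that pulls the metric back to $G$. Every choice of $(\fg,\gamma,\beta,T)$ occurs, and its smallest scalar sector is $S=W/\ker G$. The $R^3$, $RF^2$ and $F^3$ couplings are}
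\be
\langle e\circ_5e,e\rangle=\gamma,\qquad\langle a\circ_3b,e\rangle=\beta(a,b),\qquad\langle a\circ_2b,c\rangle=\beta(\{a,b\},c).
\ee

\medskip
As a check, take $\fg=0$ and one scalar. Restoring the $1/n!$ in~\eqref{ope}, the three point couplings are in the ratio $\kappa_{2,2,-2}:\kappa_{2,2,0}:\kappa_{2,2,2}=1:\sqrt\gamma/3!:\gamma/5!$. This gives $3\kappa_{2,2,0}^2=10\,\kappa_{2,2,-2}\,\kappa_{2,2,2}$, the constraint of~\cite{Mago,Ren}. With two scalars $\sigma$ can be null, which allows $\phi R^2$ without $R^3$. This is the cancellation between the heterotic axion and dilaton noted in~\cite{Ren}.

\subsection*{Scalars Required by $F^3$}

Let $\fg$ be simple and suppose that the $F^3$ coupling is nonzero, so that $\beta$ is a nonzero multiple of the Killing form. We will find the least possible value of $\dim S$.

Since $\beta\ne0$, the singlet $\sigma$ is nonzero. If $\fg$ has rank at least two, charged scalars are needed as well. Otherwise $ab=\beta(a,b)\phi$ for some singlet $\phi$. Taking $a=b$ and $c=d$ to be two orthonormal Cartan generators in~\eqref{four} gives $\langle\phi,\phi\rangle=0$. The left side of~\eqref{four} then vanishes identically, while the right side does not. Therefore
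\be\label{lower}
\dim S\ge1+\dim R ,
\ee
where $R$ is a smallest nontrivial irreducible summand of $\mathrm{Sym}^2\fg$.

The decompositions of $\mathrm{Sym}^2\fg$ are standard~\cite{Cvitanovic}. The representation $R$ is the adjoint for $\mathfrak{sl}_{N\ge3}$, the traceless symmetric tensor for $\mathfrak{so}_{N\ge7}$, and the traceless antisymmetric tensor for $\mathfrak{sp}_{2N\ge4}$. For $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$ one has $\mathrm{Sym}^2\fg=1\oplus R\oplus R_{2\theta}$, where $\theta$ is the highest root and $\dim R=27$, $324$, $650$, $1539$ and $3875$ respectively.

For the classical algebras the bound is attained by matrices. Let $S$ consist of all matrices for $\mathfrak{sl}_N$, and of the matrices fixed by the ordinary or symplectic transpose for $\mathfrak{so}_N$ or $\mathfrak{sp}_{2N}$. Use the trace form, set $\sigma=1$, and take the product and bracket to be $\frac12(XY\pm YX)$. Then~\eqref{four} follows from associativity. For $\mathfrak{sl}_2$ the product of two gluons is a multiple of the identity, so one scalar suffices.

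For the exceptional algebras we use Theorem 4. A common rescaling of $(\gamma,\beta,T)$ does not change the rank of $G$, so we may normalize $\beta$ by $\theta^2=2$. Choose
\be
T(a,b,c,d)=\tfrac23\big[\beta(a,b)\beta(c,d)+\beta(a,c)\beta(b,d)+\beta(a,d)\beta(b,c)\big].
\ee
Let $\Omega=\sum_i\mathrm{ad}\,x_i\otimes\mathrm{ad}\,x_i$ for an orthonormal basis $x_i$ of $\fg$, and let $(\cdot,\cdot)$ denote $\beta\otimes\beta$. Since $(a\otimes b,\Omega\,c\otimes d)=\beta(\{a,c\},\{b,d\})$, equation~\eqref{gram} for symmetric tensors $X,Y$ reads
\be
G(X,Y)=\tfrac23\big[\beta(X)\beta(Y)+(X,(2-\Omega)Y)\big].
\ee
On $R_{2\theta}$ we have $\beta(X)=0$ and $\Omega=\theta^2=2$, so this summand lies in $\ker G$. On the unit singlet we have $\beta(X)^2=\dim\fg$ and $\Omega=-2h^\vee$, where $h^\vee$ is the dual Coxeter number. The Gram matrix of the two singlets in $W$ therefore has rank one if we set
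\be
\gamma=\frac{3\dim\fg}{2(\dim\fg+2+2h^\vee)} .
\ee
Then $G$ has rank at most $1+\dim R$, and~\eqref{lower} is attained.

\stmt{Corollary} \textit{In the setting of Theorem 4, the least number of scalars compatible with a nonzero $F^3$ vertex for a simple gauge algebra is}
\[
\begin{array}{c|ccccccccc}
\fg&\mathfrak{sl}_2&\mathfrak{sl}_{N\ge3}&\mathfrak{so}_{N\ge7}&\mathfrak{sp}_{2N\ge4}&G_2&F_4&E_6&E_7&E_8\\\hline
\dim S&1&N^2&\tfrac12N(N+1)&N(2N-1)&28&325&651&1540&3876
\end{array}
\]

\medskip\noindent
The entry $N^2$ is the adjoint plus singlet used in~\cite{Mago,Ren}, which is thus minimal for $N\ge3$.

\section*{Relation to Other Frameworks}

The constraint solved here appears in several parts of the literature. We close by explaining what the classification says in each, and where it stops.

\subsection*{Light Cone and Twistor Constructions}

Equation~\eqref{J} is the double residue condition on tree amplitudes of~\cite{Ren}. It is also the Jacobi identity of the Lie algebra that Ponomarev attached to a chiral light cone theory~\cite{Ponomarev,SerraniOPE}. Our theorems therefore apply to the self dual theories surveyed in~\cite{SS}. The light cone Lorentz constraint has a few further solutions that violate the Jacobi identity~\cite{SerraniClass,SerraniOPE}, and we do not classify those. On $V_2$ alone, with zero bracket, Theorem 2 reduces to the familiar fact that the couplings of several gravitons form a commutative associative algebra~\cite{BDGH}.

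Moyal brackets were used to construct solutions in~\cite{Ponomarev,Monteiro,BHS,MS}. Formula~\eqref{main} gives the converse: every gravitational solution is of Moyal type, once the square of the deformation parameter is allowed to be a field. That field can be nilpotent, which is how finite spectra with $R^3$ and $F^3$ vertices fit alongside the infinite towers.

\subsection*{Curved Space}

Kozaki and Neiman proved that a consistent bosonic chiral theory in flat space remains consistent in (A)dS~\cite{KN}. Krishna showed that linear closure, covariance and the Jacobi identity fix the bracket of soft gravitons in AdS$_4$~\cite{Krishna}. For local brackets with an arbitrary spectrum, we have found that every flat soft algebra extends to $\Lambda\neq0$ and that no new ones appear there. For $\Lambda\ne0$ our definition is the twistor one of~\cite{Bittleston}. We have not derived it from boundary correlators or imposed boundary conditions.

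\subsection*{Further Directions}

Our brackets are linear in the generators and involve only massless species, as is appropriate for tree level collinear limits. Loop corrections add terms that are nonlinear in the generators~\cite{CP,BittlestonLoop}, and backgrounds such as Eguchi--Hanson space break the translations~\cite{EH}. Neither is covered here. We have also worked over $\CC$ and with one chirality, so we make no claim about unitary completions. A natural next question is which of the algebras in Theorem 2 survive quantization.

\renewcommand{\refname}{Further Reading}
\end{document}
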